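\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ff}{\mathrm{I\!I}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Manifolds with nowhere concave boundary]
{Rigidity of nonpositively curved manifolds\\ with nowhere concave boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a complete Riemannian $n$-manifold $M$, $n\geq 3$, with sectional curvature $K\leq a\leq 0$ has constant curvature $a$, if $K\equiv a$ on planes tangent to one compact simply connected component of $\partial M$, and at each point of $\partial M$ at least one principal curvature is nonnegative. The same is true when $K\geq a$. This extends theorems of Schroeder-Strake, Ghomi-Spruck, and Ghomi, which require convex boundary. Neither the condition on the principal curvatures nor the topological one can be dropped. For domains in Cartan-Hadamard manifolds, however, we remove both, and obtain a stability estimate. The proof uses the Einstein tensor to continue a convex function from the boundary through all of $M$.
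\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold is called \emph{Cartan-Hadamard} if it is complete, simply connected, and has sectional curvature $K\leq 0$. The \emph{model space} $\M^n_a$ is the Cartan-Hadamard $n$-manifold of constant curvature $a\leq 0$. By the gap theorems of Greene-Wu \cite{greene-wu} and Gromov \cite[Sec.~5]{bgs}, when $n\geq 3$ the curvature of $\M^n_a$ cannot be lowered by changing the metric on a compact set. Later work showed that it is enough to prescribe $K$ on the tangent planes of a single convex hypersurface. Schroeder and Strake \cite{schroeder-strake} for $a=0$, and Ghomi and Spruck \cite{ghomi-spruck} for $a\leq 0$, proved that a compact $3$-manifold with $K\leq a$, which is bounded by strictly convex spheres, is a convex body in $\M^3_a$ once $K\equiv a$ on the tangent planes of its boundary. Ghomi \cite{ghomi-rigidity} reached all dimensions $n\geq 3$ and weakly convex boundaries.

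Here we show that a single nonnegative principal curvature suffices. Let $\nu$ be the outward normal of the boundary of a manifold $M$, and $\ff(X,Y):=\langle\nabla_X\nu,Y\rangle$ be its second fundamental form. We say that $\partial M$ is \emph{nowhere concave} if there is no point where $\ff$ is negative definite.

\begin{theorem}\label{thm:main}
Let $M$ be a complete connected Riemannian $n$-manifold, $n\geq 3$, with nowhere concave $\C^2$ boundary. Suppose that, for some $a\leq 0$, either $K\leq a$ on $M$ or $K\geq a$ on $M$, and $K\equiv a$ on planes tangent to a compact simply connected component $\Gamma$ of $\partial M$. Then $K\equiv a$ on $M$. Furthermore $M$ is compact and simply connected, $\partial M=\Gamma$, and there exists an isometric immersion $M\to\M^n_a$. If $\ff\geq 0$, this immersion is an isometry onto a convex body.
\end{theorem}

In particular the theorem applies to every mean convex boundary. The immersion need not be one-to-one, as a thickened arc which crosses itself shows. The closest earlier result is \cite[Thm.~1.2]{ghomi-rigidity}. There $M$ is assumed to be compact and simply connected with $K\leq a$, the boundary is $\C^n$, all of its components are simply connected with $K\equiv a$ on their tangent planes, and the conditions on $\ff$ force $\ff\geq 0$. So Theorem \ref{thm:main} contains that result, as well as \cite[Thm.~1.1]{ghomi-spruck}. For every $n\geq 3$ and $a\leq 0$, the conclusion $K\equiv a$ fails if all $n-1$ principal curvatures are allowed to be negative, or if the topological condition on $\Gamma$ is omitted; see Note \ref{note:sharp}. When $\Gamma$ is smooth and strictly convex, $a$ may also be positive; see Note \ref{note:positive}. For lower curvature bounds there are related theorems of Hang-Wang \cite{hang-wang} and Miao-Wang \cite{miao-wang}, which need only a bound on Ricci curvature, but restrict the mean curvature of the boundary.

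Inside a Cartan-Hadamard manifold, the shape and topology of the boundary turn out to be irrelevant. Suppose that $K\leq a$, and let $K_{ij}$ be the curvatures of the coordinate planes of an orthonormal frame $e_1,\dots,e_n$. We set
$$
\delta:=\sum_{i<j\leq n}(a-K_{ij}),\qquad\qquad \delta_\Gamma:=\sum_{i<j<n}(a-K_{ij}),
$$
where in the second sum $e_n$ is normal to a given hypersurface $\Gamma$. These sums do not depend on the frame. The first vanishes precisely where $K\equiv a$, and the second precisely where $K\equiv a$ on planes tangent to $\Gamma$.

\begin{theorem}\label{thm:domain}
Let $\mathcal{H}$ be a Cartan-Hadamard $n$-manifold, $n\geq 3$, with $K\leq a\leq 0$. Let $\Omega\subset\mathcal{H}$ be an open set of finite perimeter, with reduced boundary $\Gamma$, which lies in a ball of radius $r$. Then
\begin{equation}\label{eq:stability}
(n-2)\int_\Omega\delta\;\leq\; r\int_\Gamma\sqrt{\delta\,\delta_\Gamma}.
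\end{equation}
In particular, if $K\equiv a$ on planes tangent to a closed $\C^1$ hypersurface immersed in $\mathcal{H}$, then $K\equiv a$ on every bounded component of its complement.
\end{theorem}

The last statement was known for $\C^n$ hypersurfaces with semidefinite second fundamental form \cite[Thm.~1.1]{ghomi-rigidity}. Convex $\C^1$ surfaces, with $n=3$ and $a=0$, were treated by Ghomi, Hoisington, Raffaelli, and Stavroulakis \cite{ghrs}. As an application, consider a closed surface $\Gamma$ with area $|\Gamma|$, Euler characteristic $\chi(\Gamma)$, and \emph{total curvature} $\G(\Gamma):=\int_\Gamma\det(\ff)$.

\begin{corollary}\label{cor:total}
Let $\Gamma$ be a closed $\C^{1,1}$ surface which bounds a domain $\Omega$ in a ball of radius $r$ of a Cartan-Hadamard $3$-manifold with $K\leq a\leq 0$. Then
$$
\D(\Gamma):=\G(\Gamma)-2\pi\chi(\Gamma)+a|\Gamma|\geq 0,
$$
and $\D(\Gamma)=0$ if and only if $K\equiv a$ on $\Omega$. More precisely,
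\begin{equation}\label{eq:deficit}
\Big(\int_\Omega\delta\Big)^2\leq r^2\,\D(\Gamma)\int_\Gamma\delta.
\end{equation}
\end{corollary}
\begin{proof}
The Gauss equation and the Gauss-Bonnet theorem give $\G(\Gamma)=2\pi\chi(\Gamma)-\int_\Gamma K(T_p\Gamma)$ for smooth surfaces. This persists for $\C^{1,1}$ surfaces, by approximation in $\C^1\cap W^{2,2}$. So $\D(\Gamma)=\int_\Gamma\delta_\Gamma$, which is nonnegative, and vanishes if $K\equiv a$ on $\Omega$. The Cauchy-Schwarz inequality now turns \eqref{eq:stability} into \eqref{eq:deficit}, which yields the converse.
\end{proof}

For strictly convex $\Gamma$, the equality case is \cite[Cor.~1.2]{ghomi-spruck}. Estimate \eqref{eq:deficit} also gives a short solution to Gromov's problem on total absolute curvature, first settled in \cite{ghrs}, together with a version for $a<0$; see Note \ref{note:absolute}.

Convexity enters the earlier arguments in an essential way. In \cite{ghomi-spruck} it controls the sign of a comparison formula for total curvature. In \cite{ghomi-rigidity,ghrs}, which follow an outline by Petrunin, it provides a convex body in $\M^n_a$ to compare with $M$. In our setting $\Gamma$ develops only into an immersed hypersurface of $\M_a^n$, which is not known in advance to bound a domain. We use instead the distance of this hypersurface from a point, and continue that function into $M$ one level at a time. Sweeping out curvature by convex fronts is an established technique; see \cite{ghomi-spruck}, and especially Panov and Petrunin \cite{panov-petrunin}, who build on a lemma of Buyalo. It parallels the proof of Hartogs' theorem by shrinking spheres \cite{merker-porten}. Our main task is to carry the front along a nonconvex boundary, where the curvature is prescribed only on tangent planes. The analytic tool is the Einstein tensor, which we integrate as in the Pohozaev-Schoen identity \cite{schoen}. That a shift of this tensor is semidefinite when $K\leq a$ was used recently by Ghomi \cite[Lem.~4.1]{ghomi-convexity}, along a hypersurface, to prove its convexity.

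\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

There are four parts. First we show that the condition $K\equiv a$ propagates across a strictly convex front, up to $\Gamma$. Next we set up the continuation of a solution of $\nabla^2u=(1-au)g$ from $\Gamma$, where $g$ is the metric of $M$. The third part, which is the only one where $\partial M$ needs to be nowhere concave, extends the solution locally past any positive level. Finally we conclude that the solution fills $M$.

We regard $M$ as a closed domain with $\C^2$ boundary in a smooth Riemannian manifold, about which nothing is assumed outside $M$. Open sets and neighborhoods are relative to $M$, and paths are piecewise $\C^1$ and lie in $M$. Distances are intrinsic. So closed bounded subsets of $M$ are compact.

\subsection*{(Part I)}
Consider the symmetric tensor
$$
E:=\pm\Big(\Ric-\frac{\Scal}{2}\,g+\binom{n-1}{2}a\,g\Big),
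$$
with the plus sign if $K\leq a$, and the minus sign if $K\geq a$. In any orthonormal frame, $\Ric(e_n,e_n)-\Scal/2=-\sum_{i<j<n}K_{ij}$. Thus
\begin{equation}\label{eq:E}
E(e_n,e_n)=\sum_{i<j<n}|K_{ij}-a|.
\end{equation}
So $E\geq 0$. Since $n\geq 3$, every plane is orthogonal to some unit vector. Hence $E$ vanishes at a point if and only if $K\equiv a$ there. On $\Gamma$ we have $E(\nu,\nu)=0$, and therefore $E(\nu,\cdot)=0$ by semidefiniteness. Finally $\Div E=0$, by the contracted second Bianchi identity. So, viewing $E$ as an endomorphism,
\begin{equation}\label{eq:div}
\Div(E\nabla h)=\langle E,\nabla^2h\rangle
\end{equation}
for any smooth function $h$.

At interior points, the next lemma is a form of the two-convexity of Panov and Petrunin \cite{panov-petrunin}. The proof is the usual one for the maximum principle of stationary varifolds; compare \cite[Lem.~2.3]{ghomi-convexity}.

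\begin{lemma}\label{lem:local}
Let $p$ be an interior point of $M$ or a point of $\Gamma$, and $v$ be a smooth function near $p$ with $v(p)=0$ and $\nabla^2v(p)>0$. If $K\equiv a$ at all points of $M$ near $p$ where $v>0$, then $K\equiv a$ on a neighborhood of $p$.
\end{lemma}
\begin{proof}
In normal coordinates $x$ centered at $p$, set $h:=v-\epsilon|x|^2+\epsilon r^2/4$ and $B:=M\cap\{|x|<r\}$. Choose $\epsilon>0$, and then $r>0$, so small that $\nabla^2h>0$ on $B$, $E=0$ on $B\cap\{v>0\}$, and $B\cap\partial M\subset\Gamma$. Let $h_+:=\max\{h,0\}$, and consider the $\C^1$ vector field $Y:=h_+^2\,E\nabla h$ on $B$. Where $|x|\geq r/2$, either $v>0$ or $h\leq 0$, and so $Y=0$. Furthermore $\langle Y,\nu\rangle=0$ on $B\cap\partial M$. Thus, by the divergence theorem and \eqref{eq:div},
$$
0=\int_B\Div Y=\int_B\Big(2h_+E(\nabla h,\nabla h)+h_+^2\langle E,\nabla^2h\rangle\Big).
$$
Both terms are nonnegative. Since $\nabla^2h>0$, it follows that $E=0$ on $\{h>0\}$, which is a neighborhood of $p$.
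\end{proof}

\subsection*{(Part II)}
A \emph{jet} at $p\in M$ is a pair $(y,\xi)\in\R\times T_pM$, and $y$ is its \emph{value}. We \emph{transport} jets along a path $\gamma$ by solving the linear system
\begin{equation}\label{eq:transport}
y'=\langle\xi,\gamma'\rangle,\qquad\qquad\nabla_{\gamma'}\xi=(1-ay)\gamma'.
\end{equation}
Differentiation shows that transport preserves $|\xi|^2-2y+ay^2$. A $\C^1$ field of jets, on $\Gamma$ or on an open subset of $M$, is \emph{parallel} if it satisfies \eqref{eq:transport} along every path in its domain. On an open set, this means that it has the form $(u,\nabla u)$ with
$$
\nabla^2u=(1-au)g.
$$
The examples to keep in mind are $u=\rho^2/2$ in $\M^n_0$ and $u=\cosh\rho-1$ in $\M^n_{-1}$, where $\rho$ is the distance from a point.

\begin{lemma}\label{lem:flat}
Let $N$ be either $\Gamma$, or an open subset of $M$ on which $K\equiv a$. Then transport along a path in $N$ depends only on its homotopy class in $N$ with fixed end points. If $N$ is simply connected, every jet at a point of $N$ extends to a unique parallel field on $N$.
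\end{lemma}
\begin{proof}
In $\C^2$ charts of $N$, the system \eqref{eq:transport} has $\C^1$ coefficients. So by the Frobenius theorem we only need to check the integrability condition, which states that
$$
W(X,Y)\xi:=R(X,Y)\xi-a\big(\langle Y,\xi\rangle X-\langle X,\xi\rangle Y\big)=0
$$
for all $X$, $Y\in T_pN$ and $\xi\in T_pM$, where $R$ is the curvature tensor of $M$. This is clear where $K\equiv a$. For $N=\Gamma$ we argue as in \cite[Lem.~2.2]{ghomi-rigidity}. Let $X$, $Y$, $Z\in T_p\Gamma$. The symmetric form $\langle W(\cdot,Y)Y,\cdot\rangle$ is semidefinite on $T_pM$ and vanishes on $(X,X)$. So $W(X,Y)Y=0$. Thus $W(X,Y)Z$ is alternating in $X$, $Y$, $Z$, and vanishes by the first Bianchi identity. Since $W(X,Y)$ is skew-symmetric, it annihilates $\nu$ as well.
\end{proof}

Let $\tau=(w,\eta)$ be the parallel field on $\Gamma$ which equals $(0,0)$ at some chosen point. Then
\begin{equation}\label{eq:tau}
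|\eta|^2=2w-aw^2,\qquad w\geq 0,\qquad 1-aw>0.
\end{equation}
Indeed the first relation is preserved by transport. It implies the second at once if $a=0$. If $a<0$, it shows that $w$ omits the interval $(2/a,0)$, and so $w\geq 0$ since $\Gamma$ is connected. The third relation follows since $a\leq 0$. Until the last paragraph of the proof, the sign of $a$ and the simple connectivity of $\Gamma$ will be used only through the existence of a parallel field which satisfies \eqref{eq:tau}. Set
$$
m:=\max_\Gamma w,\qquad\qquad c:=\min\{1,\,1-am\}.
$$
Then $1-ay\geq c>0$ for $0\leq y\leq m$. Also $m>0$, for otherwise $\eta\equiv 0$, which violates \eqref{eq:transport}.

For $0\leq t\leq m$, a \emph{$t$-cap} is an open set $U\subset M$ on which $K\equiv a$, together with a parallel field $\sigma=(u,\nabla u)$ on $U$, such that
\begin{itemize}
\item[(a)] $t<u\leq m$, and $\{u\geq s\}$ is compact for every $s>t$;
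\item[(b)] $U\cap\partial M=\{p\in\Gamma: w(p)>t\}$, and $\sigma=\tau$ on this set.
\end{itemize}
Caps may be disconnected or empty. They have the following \emph{path property}:
\begin{itemize}
\item[(P)] If a path $\gamma$ starts in $U$, and the value of the transport of $\sigma(\gamma(0))$ remains greater than $t$, then $\gamma$ lies in $U$ and this transport is $\sigma\circ\gamma$.
\end{itemize}
Indeed the transport coincides with $\sigma\circ\gamma$ for as long as $\gamma$ is in $U$. During that time $\gamma$ stays in a fixed compact subset of $U$ by (a). So it cannot leave $U$.

Given $x\in U$, follow a unit speed geodesic $\gamma$ from $x$, with $\langle\nabla u,\gamma'(0)\rangle\geq 0$, until it first meets $\partial M$. While $\gamma$ is in $U$ we have $(u\circ\gamma)''\geq c$, and so $u(\gamma(s))\geq u(x)+cs^2/2$. By (a), it follows that $\gamma$ stays in $U$ and meets $\partial M$ by the time $\sqrt{2m/c}$. By (b), it does so at a point of $\Gamma$ where $\sigma=\tau$. This has three consequences. First, $\ol U$ is compact. Second,
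\begin{equation}\label{eq:gradient}
|\nabla u|^2=2u-au^2.
\end{equation}
Third, there is at most one $t$-cap for each $t$: applying (P) to the reverse of $\gamma$ shows that any other $t$-cap contains $x$, and has the same jet there.

The empty set is an $m$-cap. If $U$ is a $t$-cap and $t<s\leq m$, then $\{u>s\}$ is the $s$-cap. So the caps are nested, and their fields agree. Hence, if $s$-caps exist for all $s\in(t,m]$, their union is a $t$-cap. Thus there is a smallest $t\in[0,m]$ for which a $t$-cap exists. From now on $t$ denotes this number, and $(U,\sigma)$ is the corresponding cap.

\subsection*{(Part III)}
Suppose that $t>0$. Consider the compact set
$$
\Sigma:=(\ol U\setminus U)\cup\{p\in\Gamma: w(p)=t\},
$$
which is disjoint from $U$. We call $z$ a \emph{limit jet} at $p\in\Sigma$ if $z=\lim\sigma(x_i)$ for a sequence $x_i\in U$ converging to $p$, or if $p\in\Gamma$, $w(p)=t$, and $z=\tau(p)$. If $x_i\in U$ converge to $p\in\Sigma$, then $u(x_i)\to t$ by (a), and a subsequence of $\sigma(x_i)$ converges by \eqref{eq:gradient}. So there is a limit jet at each point of $\Sigma$. Every limit jet has the form $(t,\zeta)$, where $|\zeta|^2=t(2-at)>0$.

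\begin{lemma}\label{lem:front}
At each $p\in\Sigma$ there is only one limit jet $z$. Furthermore, $K\equiv a$ on an open neighborhood $B_p$ of $p$, which carries a parallel field $\sigma_p=(u_p,\nabla u_p)$ with $\sigma_p(p)=z$, such that
\begin{itemize}
\item[(i)] $B_p\cap\partial M\subset\Gamma$, and $\sigma_p=\tau$ on this set;
\item[(ii)] $B_p\cap U=\{u_p>t\}$, and $\sigma_p=\sigma$ on this set.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a limit jet $z=(t,\zeta)$ at $p$. We work in normal coordinates centered at $p$, so $p=0$. Segments, lengths, and dot products refer to these coordinates, and $\nu$ stands for $\nu(p)$ when $p\in\partial M$. We begin with three observations.

Transport $z$ along a unit speed path $\gamma$ of small length $\ell$, from $p$ to a point $q$. Since $g_{ij}=\delta_{ij}+O(|x|^2)$ and the Christoffel symbols are $O(|x|)$, \eqref{eq:transport} gives $y(s)=t+O(s)$, and then $\xi(s)=\zeta+(1-at)\gamma(s)+O(s^2)$. Integrating $y'$, we obtain
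\begin{equation}\label{eq:expansion}
y(\ell)=t+\zeta\cdot q+\frac{1-at}{2}|q|^2+O(\ell^3),
\end{equation}
uniformly in $\gamma$. Set
$$
v(x):=\zeta\cdot x+\frac c4|x|^2.
$$
Then $y(\ell)\geq t+v(q)+c|q|^2/4-O(\ell^3)$, which yields:
\begin{itemize}
\item[(A)] Given $L>0$, if $q\neq p$ is sufficiently close to $p$, $v(q)\geq 0$, and $\ell\leq L|q|$, then $y(\ell)>t$.
\end{itemize}
The second observation is where we use that $\partial M$ is nowhere concave:
\begin{itemize}
\item[(B)] If $p\in\partial M$ and $\zeta\neq|\zeta|\nu$, there is a unit speed $\C^2$ curve $\beta$ in $\partial M$ with $\beta(0)=p$ and $v(\beta(s))>0$ for small $s>0$.
\end{itemize}
If $\zeta$ has a nonzero component tangent to $\partial M$, let $\beta$ start in that direction. Otherwise $\zeta=-|\zeta|\nu$, and we let $\beta$ start in a direction $X$ with $\ff(X,X)\geq 0$. Then $\zeta\cdot\beta(s)=|\zeta|\,\ff(X,X)s^2/2+o(s^2)$, which proves (B). The third observation follows from \eqref{eq:transport} by continuity:
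\begin{itemize}
\item[(C)] Let $e$ be a unit vector with $\zeta\cdot e>0$. If a jet sufficiently close to $z$ is transported along a sufficiently short segment with velocity $e$, then $y'\geq\zeta\cdot e/2$.
\end{itemize}

Next we will choose $e$ as in (C), and join $p$ to each nearby point $q\in M\setminus\{p\}$ by a path $\gamma_q$ of length $O(|q|)$. This path will run to a point $q'=q+\lambda e$, $\lambda\geq 0$, and then follow the segment from $q'$ to $q$. It will have the property that the transport $z'$ of $z$ to $q'$ satisfies
\begin{equation}\label{eq:anchor}
\text{$q'\in\Gamma$ and $z'=\tau(q')$,}\qquad\text{or}\qquad\text{$q'\in U$ and $z'=\sigma(q')$.}
\end{equation}

\emph{Case 1: $p\in\partial M$ and $\zeta=|\zeta|\nu$.} Let $e:=\nu$. Near $p$, $M$ is the region below the graph of a $\C^2$ function on $T_p\partial M$. For $x\in M$ near $p$, let $x'$ be the point of this graph over $x$. If $z=\lim\sigma(x_i)$, then by (C) and (P) the segments $x_ix_i'$ lie in $U$ for large $i$. So $x_i'\in\Gamma$ and $\tau(x_i')=\sigma(x_i')\to z$. Thus, whichever way the limit jet $z$ arises, $p\in\Gamma$ and $z=\tau(p)$. Let $\gamma_q$ run from $p$ to $q'$ within $\Gamma$, over a segment of $T_p\Gamma$, and then down to $q$. The first alternative in \eqref{eq:anchor} holds, since $\tau$ is parallel.

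\emph{Case 2: $p$ is an interior point, or $p\in\partial M$ and $\zeta\neq|\zeta|\nu$.} Here we may assume that $z=\lim\sigma(x_i)$. Indeed, if $z=\tau(p)$, then $w(\beta(s))>t$ for small $s>0$ by (A) and (B), and so we may take $x_i$ on $\beta$. Let $e$ be the unit vector in the direction of $\zeta$ if $p$ is an interior point, and in the direction of $\zeta-|\zeta|\nu$ otherwise. Then $\zeta\cdot e>0$, and $\nu\cdot e<0$ if $p\in\partial M$. So there is $\epsilon>0$ such that $x+se\in M$ for all $x\in M$ near $p$ and $0\leq s\leq\epsilon$. By (C) and (P), if $\epsilon$ is small and $i$ is large, then
$$
x_i+se\in U\qquad\text{and}\qquad u(x_i+se)\geq t+s\,\zeta\cdot e/2.
$$
Letting $i\to\infty$ and using (a), we find that $se\in U$ for $0<s\leq\epsilon$, and $\sigma(se)$ is the transport of $z$ along the segment from $p$ to $se$.

Fix $\Lambda$ so large that $\Lambda\,\zeta\cdot e\geq|\zeta|+1$, and $\Lambda\,\nu\cdot e\leq-2$ if $p\in\partial M$. Set $\lambda:=\Lambda|q|$, and let $\gamma_q$ be the polygonal path with vertices $p$, $\lambda e$, $q':=q+\lambda e$, and $q$. Its first and last edges lie in $M$. So does the middle edge when $q$ is close to $p$, because its points $x$ satisfy $|x|=O(|q|)$, and $\nu\cdot x\leq-|q|$ if $p\in\partial M$. These points also satisfy $\zeta\cdot x\geq|q|$. Hence, by \eqref{eq:expansion}, the value of the transport of $z$ exceeds $t$ on the middle edge. Now (P) gives the second alternative in \eqref{eq:anchor}.

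In both cases, let $z(q)$ be the transport of $z$ to $q$ along $\gamma_q$, and $y(q)$ be its value. Then $z(q)\to z$ as $q\to p$. We claim that, for $q$ near $p$,
\begin{equation}\label{eq:in}
y(q)>t\quad\Longrightarrow\quad q\in U\ \text{ and }\ \sigma(q)=z(q).
\end{equation}
Indeed, by (C), the value decreases along the segment from $q'$ to $q$. So if $y(q)>t$, the value exceeds $t$ on the whole segment. Then \eqref{eq:anchor} and (b) show that $q'\in U$ and $z'=\sigma(q')$, and (P) yields \eqref{eq:in}. By (A), the conclusion of \eqref{eq:in} holds at all points $q\neq p$ of $M$ near $p$ where $v\geq 0$.

We can now show that $z$ is unique. If $p\in\partial M$, then $p\in\Gamma$ and $z=\tau(p)$. In Case 1 we have already seen this. In Case 2 it follows from (B), since $\beta(s)\in U\cap\partial M\subset\Gamma$ and $\tau(\beta(s))=z(\beta(s))\to z$. If $p$ is an interior point with limit jets $(t,\zeta_1)$ and $(t,\zeta_2)$, approach $p$ along a ray orthogonal to $\zeta_1$ and $\zeta_2$. By the last paragraph this ray lies in $U$ near $p$, and $\sigma$ converges along it to both jets. So they coincide.

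Uniqueness implies that $\sigma(q)\to z$ as $q\to p$ in $U$. Thus, for $q\in U$ near $p$, (C) and (P) apply to the transport of $\sigma(q)$ along the segment from $q$ to $q'$. So $q'\in U$, and this transport ends at $\sigma(q')$, which equals $z'$ by \eqref{eq:anchor} and (b). Reversing the segment, we obtain
\begin{equation}\label{eq:out}
q\in U\quad\Longrightarrow\quad \sigma(q)=z(q).
\end{equation}

Finally, $\nabla^2v(p)=cg/2$, and the points of $M$ near $p$ where $v>0$ belong to $U$. Since $p$ is an interior point or lies on $\Gamma$, Lemma \ref{lem:local} shows that $K\equiv a$ near $p$. So $z$ extends to a parallel field $\sigma_p$ near $p$, by Lemma \ref{lem:flat}. We have $\sigma_p(q)=z(q)$ for $q$ close to $p$. Hence (ii) follows from \eqref{eq:in} and \eqref{eq:out}, once $B_p$ is small enough. If $p\in\Gamma$, then $\sigma_p$ and $\tau$ are parallel along $\Gamma$ and agree at $p$, which gives (i). Otherwise we choose $B_p$ disjoint from $\partial M$.
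\end{proof}

\subsection*{(Part IV)}
Still assuming that $t>0$, we now enlarge the cap. If $p\in\Sigma$ and $q\in\Sigma\cap B_p$, then $\sigma_p(q)$ is a limit jet at $q$, by (i) and (ii). Thus $\sigma_p(q)=\sigma_q(q)$. Choose $r_p>0$ so that $B_p$ contains the ball of radius $3r_p$ about $p$ in $M$, and let $B_p'$ be the open ball of radius $r_p$. If $B_p'$ meets $B_q'$, and $r_q\leq r_p$, then $B_q'\subset B_p$. Since $B_q'$ is path connected, it follows that $\sigma_p=\sigma_q$ on $B_q'$. So $\sigma$ extends to a parallel field, again denoted by $(u,\nabla u)$, on the open set
$$
V:=U\cup\bigcup_{p\in\Sigma}B'_p.
$$
On $V$ we have $K\equiv a$ and $\{u>t\}=U$. Furthermore $V\cap\partial M\subset\Gamma$, and the field equals $\tau$ there. We also have $\{u=t\}=\Sigma$. Indeed a boundary point with $u=t$ has $w=t$, while an interior point with $u=t$ lies in $\ol U$, because $\nabla^2u>0$ there.

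Hence $\{u\geq t\}=\ol U\cup\Sigma$ is compact. Let $V'$ be an open neighborhood of this set with compact closure in $V$. Then $u<t$ on $\ol{V'}\setminus V'$, and $w<t$ on $\Gamma\setminus V'$. Both sets are compact, so these inequalities still hold when $t$ is replaced by some $t'\in(0,t)$. It follows that $\{x\in V':u(x)>t'\}$ is a $t'$-cap, contrary to the choice of $t$. Therefore $t=0$.

Next we show that the $0$-cap $U$, which is nonempty since $m>0$, is dense. By (a) and \eqref{eq:gradient}, $u$ and $\xi:=\nabla u$ tend to zero at $\ol U\setminus U$. Extend them by zero to $M$. Their derivatives are bounded on $U$, so the extensions are locally Lipschitz. Since the derivative of a Lipschitz field vanishes almost everywhere on its zero set,
$$
\nabla\xi=\mu\,\mathrm{Id}
$$
almost everywhere, where $\mu:=1-au\geq c$ on $U$, and $\mu:=0$ elsewhere. The Ricci identity $\nabla_i\nabla_j\xi^i-\nabla_j\nabla_i\xi^i=\Ric_{jk}\xi^k$ holds in the sense of distributions on the interior of $M$, and gives
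$$
(1-n)\,d\mu=\Ric(\xi,\cdot).
$$
So $\mu$ agrees almost everywhere with a continuous function on the interior of $M$, which is connected. That function omits the interval $(0,c)$ and is positive on $U$. Hence it is positive everywhere, and $M\setminus U$ has measure zero. Thus $M=\ol U$ is compact, and $K\equiv a$ on $M$. Furthermore, $\nabla\xi=(1-au)\mathrm{Id}$ is now continuous and invertible on all of $M$. So $\xi$ is $\C^1$ and has isolated zeros. Since $\xi$ vanishes on $\partial M\setminus\Gamma$, we conclude that $\partial M=\Gamma$.

Since $\Gamma$ is simply connected, the boundary of the universal cover of $M$ consists of one copy of $\Gamma$ for each sheet. But this cover satisfies the hypotheses of the theorem, so its boundary is connected by what we have just proved. Thus $M$ is simply connected, and its developing map is an isometric immersion $f\colon M\to\M^n_a$. If $\ff\geq 0$, then $f$ maps a neighborhood of each point of $M$ onto a convex set, because in the projective model of $\M^n_a$ the image of $\Gamma$ is locally the graph of a convex function. So $f$ takes shortest paths of $M$ to geodesics of $\M^n_a$, which are minimizing. Hence $f$ preserves distances and $f(M)$ is convex. This proves Theorem \ref{thm:main}.

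\section{Proof of Theorem \ref{thm:domain}}

Here a convex function is available from the start, and only the tensor $E$ of Part I is needed. By \eqref{eq:E},
$$
\tr E=(n-2)\delta,\qquad 0\leq E\leq\delta g,\qquad E(\nu,\nu)=\delta_\Gamma,
$$
where $\nu$ is the measure theoretic outward normal of $\Omega$. Let $h:=\rho^2/2$, where $\rho$ is the distance from the center of the given ball. Then $h$ is smooth, $|\nabla h|\leq r$ on $\ol\Omega$, and $\nabla^2h\geq g$ by Hessian comparison. So \eqref{eq:div}, the divergence theorem for sets of finite perimeter, and the Cauchy-Schwarz inequality for $E$ yield
$$
(n-2)\int_\Omega\delta\leq\int_\Omega\langle E,\nabla^2h\rangle=\int_\Gamma E(\nabla h,\nu)\leq r\int_\Gamma\sqrt{\delta\,\delta_\Gamma},
$$
which is \eqref{eq:stability}. Now let $\Omega$ be a bounded component of the complement of a closed immersed $\C^1$ hypersurface. Then $\partial\Omega$ has finite $(n-1)$-dimensional Hausdorff measure, so $\Omega$ has finite perimeter. Its reduced boundary lies in the hypersurface, and is tangent to a sheet of it almost everywhere. If $K\equiv a$ on planes tangent to the hypersurface, it follows that the right hand side of \eqref{eq:stability} vanishes. Hence $\delta\equiv 0$ on $\Omega$.

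\section{Notes}

\begin{note}\label{note:sharp}
We check that neither condition on the boundary in Theorem \ref{thm:main} can be dropped, for any $n\geq 3$ and $a\leq 0$. In each example below $M$ is compact, $K\leq a$ on $M$, and $K\equiv a$ near $\partial M$, but $K$ is not constant. If $g_\kappa$ is a metric of constant curvature $\kappa$ in dimension $n-1$, then the sectional curvatures of
\begin{equation}\label{eq:warped}
\frac{ds^2}{\kappa-k(s)s^2}+s^2g_\kappa
\end{equation}
lie between the tangential curvature $k$ and the radial curvature $k+sk'/2$. So $K\leq k$ when $k$ is nonincreasing.

First take a closed manifold of constant curvature $b<a$. On a small ball its metric has the form \eqref{eq:warped}, with $\kappa=1$ and $k\equiv b$. Replace $k$ by a smooth nonincreasing function which equals $a$ near $s=0$, and $b$ near the boundary of the ball. Then delete a much smaller concentric ball. The resulting manifold is bounded by a round sphere, all of whose principal curvatures are negative.

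Next we give examples with $\ff\geq 0$, whose boundary is not simply connected. For $a=0$, take the product of a flat $(n-2)$-torus with a disk carrying the metric $dr^2+\phi(r)^2d\theta^2$, where $\phi$ is convex, equal to $r$ near $0$, and has constant slope greater than $1$ near the boundary. For $a<0$ we may assume that $a=-1$. Take a compact hyperbolic $n$-manifold with totally geodesic boundary \cite{millson}, and a collar of width $\omega$ about that boundary. Rescale the metric to have curvature $b<-1$. Then the collar has the form \eqref{eq:warped}, with $\kappa=-1$, $k\equiv b$, and $1\leq s\sqrt{-b}\leq\cosh\omega$. If $b$ is close to $-1$, this range of $s$ contains an interval $[1,1+\epsilon]$. Discard the part $s<1$, and on this interval replace $k$ by a smooth nonincreasing function which equals $-1$ near $1$, and $b$ near $1+\epsilon$. The substitution $s=\cosh r$ shows that the new metric is smooth and hyperbolic near $s=1$, which is a totally geodesic boundary.
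\end{note}

\begin{note}\label{note:finite}
If the fundamental group of $\Gamma$ in Theorem \ref{thm:main} is only assumed to be finite, it is still true that $M$ is compact, $\partial M=\Gamma$, and $K\equiv a$. It suffices to find a parallel field satisfying \eqref{eq:tau}. By Lemma \ref{lem:flat}, this amounts to finding a jet which satisfies \eqref{eq:tau} and is fixed by the action of $\pi_1(\Gamma)$. If $a=0$, the group acts on $\xi$ by Euclidean motions. So we let $\xi$ be the average of an orbit, and $y=|\xi|^2/2$. If $a<0$, it acts linearly on $(1-ay,\xi)$, and preserves the sheet $1-ay>0$ of the hyperboloid $(1-ay)^2+a|\xi|^2=1$. This sheet consists of the jets which satisfy \eqref{eq:tau}, and contains a positive multiple of the average of any of its orbits.
\end{note}

\begin{note}\label{note:positive}
If $\Gamma$ is smooth and $\ff>0$ on $\Gamma$, then Theorem \ref{thm:main} holds for $a>0$ as well. We may assume that $a=1$. The identity $W(X,Y)=0$ in the proof of Lemma \ref{lem:flat} shows that $\Gamma$ satisfies the Gauss-Codazzi equations of a hypersurface in $\mathbf{S}^n$. So there is an isometric immersion $\Gamma\to\mathbf{S}^n$ which preserves $\ff$, and thus identifies the ambient connections along $\Gamma$. By a theorem of do Carmo and Warner \cite{docarmo-warner}, a closed connected hypersurface immersed in $\mathbf{S}^n$, $n\geq 3$, with $\ff>0$ lies in an open hemisphere. Let $\rho$ be the distance from the center of this hemisphere. Then the jet of $1-\cos\rho$ pulls back to a parallel field on $\Gamma$ which satisfies \eqref{eq:tau}, and the argument of Section \ref{sec:main} applies. In its last paragraph, choose $f$ to extend the immersion of $\Gamma$. Then $1-\cos(\rho\circ f)=u\leq m<1$. So $f(M)$ lies in the open hemisphere, where geodesics are again minimizing. Together with Theorem \ref{thm:main}, this gives the dual result for $K\geq a\geq 0$ in \cite[Note 3.1]{ghomi-spruck} for smooth boundaries in all dimensions $n\geq 3$, without assuming that $\partial M$ contracts to a point through strictly convex hypersurfaces.
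\end{note}

\begin{note}\label{note:absolute}
Let $\Gamma$ be a smooth closed surface immersed in a Cartan-Hadamard $3$-manifold with $K\leq a\leq 0$, and $C$ be its convex hull. Then
$$
\int_\Gamma|\det(\ff)|\geq 4\pi-a|\partial C|,
$$
and equality implies that $K\equiv a$ on $C$. To see this, let $\Gamma_\epsilon$ be the boundary of the $\epsilon$-neighborhood of $C$. These surfaces are $\C^{1,1}$ spheres, and $|\Gamma_\epsilon|\to|\partial C|$ as $\epsilon\to0$. Kleiner \cite{kleiner} showed that $\int_\Gamma|\det(\ff)|\geq\lim_{\epsilon\to0}\G(\Gamma_\epsilon)$; see also \cite[Sec.~6]{ghomi-spruck-total} and \cite{ghrs}. So the inequality follows from $\D(\Gamma_\epsilon)\geq 0$. If equality holds, then $\D(\Gamma_\epsilon)\to 0$, while $\int_{\Gamma_\epsilon}\delta$ remains bounded. Thus \eqref{eq:deficit} yields $\int_C\delta=0$, as claimed. When $a=0$, $C$ is therefore a Euclidean convex body, and $\Gamma=\partial C$ by the Chern-Lashof theorem. This recovers the main result of \cite{ghrs}, which answers a question of Gromov \cite[p.~66]{bgs}.
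\end{note}

\end{document}
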